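\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Elem}{\mathbf{Elem}}
\newcommand{\Struct}{\mathbf{Struct}}
\newcommand{\canon}{[[\Elem]]}
\newcommand{\wtn}{\mathit{wtn}}
\newcommand{\cl}{\mathit{cl}}
\newcommand{\vars}{\mathit{vars}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Ba}{\mathcal{B}}
\newcommand{\TS}{\mathcal{T}_{\Sigma}}
\newcommand{\til}{,\dots,}

\begin{document}
\title{A Short Proof of Strong Politeness for\\ Algebraic Datatypes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
SMT solvers routinely combine algebraic datatypes with other theories. Sheng,
Zohar, Ringeissen, Lange, Fontaine and Barrett justified such combinations by
proving that the SMT-LIB theory of datatypes is strongly polite with respect to
its element sorts. We give a short, self-contained proof of their theorem, for
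all datatypes signatures. The witness leaves its input as it is and only gives
names to some terms of element sort. A union bound then shows that a model can be
rebuilt over any set of elements that contains the named ones. Taking this set
large gives smoothness, and taking it small gives strong finite witnessability.
\end{abstract}

\section{Introduction}

The lists, trees and records of a program hold data, and so reasoning about
algebraic datatypes usually involves a second theory that describes this data.
When that theory has only finite models, as fixed-width bit-vectors do, the
Nelson--Oppen method~\cite{NO79} does not apply. Polite
combination~\cite{RRZ05,JB10} does, provided that the theory of datatypes is
\emph{strongly polite}. This means that the element domains of a model can be
enlarged at will, and that, after the formula is preprocessed by a
\emph{witness} function, they can be cut down to the values of the variables
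while respecting any given arrangement of those variables.

Sheng et al.~\cite{SZRLFB20,SZRLFB22} established this property for the SMT-LIB
theory of datatypes~\cite{SMTLIB}. The proof in~\cite{SZRLFB20} puts the input
in flat disjunctive normal form and uses two witnesses that guess constructors,
one for inductive sorts and one for finite sorts. In the inductive case, a model
is built along a topological order of classes of variables, using trees whose
depths are spaced far apart. Both witnesses are shown to be \emph{additive}, in
order to account for arrangements. The two cases are then joined by a
combination theorem from~\cite{JB10}.

The proof given here needs none of these steps. It rests on two observations.
First, selectors are total functions, so a witness can name the elements it
needs by equations such as $w=\mathit{car}(x)$, whatever the constructor of $x$
may be. Second, the subtrees of a model that such a witness leaves out all have
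inductive sorts, so there are infinitely many replacements for each of them, and
a random choice is unlikely to make two different trees equal. Together they give
one model construction that preserves the truth value of every atom. It treats
all sorts and all quantifier-free formulas alike, and it proves both halves of
strong politeness. No external result is used.

\subsection*{Related Work}

The theorem and its setting are due to Sheng et al. So is the plan of keeping
the values of element variables, unfolding finite sorts completely, and choosing
new values for unconstrained subtrees of inductive sort. Our comparisons refer
to the extended version of~\cite{SZRLFB20}, which also indicates a second route
to politeness, through constructor guessing, unification and spaced depths. The
journal version~\cite{SZRLFB22} likewise reaches strong politeness through
additivity. Earlier, Chocron et al.~\cite{CFR20} proved politeness results for
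axiomatized datatypes and for datatypes with bridging functions. Strong
politeness also follows from shininess~\cite{CR18,PTZ25}, but to use this one
must still shrink models, and compute their minimal sizes as well.

Closing a set of terms under selectors is familiar from decision procedures and
locality results for datatypes~\cite{BST07,SS09}. The construction closest to
ours is that of Hojjat and R\"ummer~\cite{HR17}. For datatypes without element
sorts, they map the relevant values of a model and their children injectively
into trees, by a greedy choice ordered by depth. Our Lemma~\ref{lem:embed}
produces a map of this kind. It is a form of the classical independence of
disequations over trees~\cite{Col84,LMM88}, and its proof borrows the
random-substitution idea of polynomial identity testing~\cite{Sch80,Zip79}. What
this paper contributes is the witness, and the direct derivation of the whole
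theorem from that one lemma.

\subsection*{Outline}

Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:embed} proves
the lemma on trees. Section~\ref{sec:polite} defines the witness and proves the
theorem, and Section~\ref{sec:conc} closes with a question.

\section{Preliminaries}
\label{sec:prelim}

The notions in this section are those of~\cite{SZRLFB20}.

\subsection{Signatures and Structures}

We work in many-sorted first-order logic with equality. For a set $S$ of sorts,
an \emph{$S$-sorted set} $D$ is a family $(D_\sigma)_{\sigma\in S}$ of
non-empty, pairwise disjoint sets. A \emph{theory} $T$ is a class of structures,
and a \emph{$T$-interpretation} $\Aa$ is one of them together with values for
variables. We write $\sigma^\Aa$, $f^\Aa$ and $t^\Aa$ for the meaning in $\Aa$
of a sort, a symbol and a term, and $U^\Aa=\{t^\Aa\mid t\in U\}$ for a set $U$
of terms. The free variables of $\phi$ form the set $\vars(\phi)$, and those of
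sort $\sigma$ the set $\vars_\sigma(\phi)$.

\subsection{The SMT-LIB 2 Theory of Datatypes}

A \emph{datatypes signature} $\Sigma$ is finite, and its sorts are split into
two sets, $\Elem$ (the \emph{element sorts}) and $\Struct$. It has
\emph{constructors} $c:\sigma_1\times\dots\times\sigma_n\to\sigma$, with
$n\ge0$ and $\sigma\in\Struct$. Each comes with \emph{selectors}
$s_{c,i}:\sigma\to\sigma_i$ for $1\le i\le n$ and with a \emph{tester}
$\mathit{is}_c$, a predicate on $\sigma$. Equality aside, there are no other
symbols.

The \emph{trees} over an $\Elem$-sorted set $D$ are the ground terms built from
the constructors and from the members of $D$, viewed as new constants. Those of
sort $\sigma$ form the set $T_\sigma(D)$, so that $T_\sigma(D)=D_\sigma$ for
$\sigma\in\Elem$. Every tree is uniquely of the form $r(a_1\til a_n)$, with
\emph{root} $r$ and \emph{children} $a_1\til a_n$. A member of $D$ is its own
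root and has no children.

Let $\canon$ be an $\Elem$-sorted set with one member of each sort. A datatypes
signature is required to be \emph{well-founded}: $T_\sigma(\canon)\ne\emptyset$
for every sort $\sigma$. A sort $\sigma$ is \emph{inductive} if
$T_\sigma(\canon)$ is infinite. Element sorts are thus not inductive; the other
non-inductive sorts are called \emph{finite}. Every $\Elem$-sorted set $D$
contains a copy of $\canon$. Hence $T_\sigma(D)$ is never empty, and it is
infinite when $\sigma$ is inductive.

\begin{definition}
A \emph{datatypes structure generated by $D$} interprets each sort $\sigma$ as
$T_\sigma(D)$, each constructor $c$ as the map
$(a_1\til a_n)\mapsto c(a_1\til a_n)$, and $\mathit{is}_c$ as the set of trees
with root $c$. The selector $s_{c,i}$ returns the $i$-th child on trees with
root $c$, and is unconstrained on other trees. The theory $\TS$ consists of all
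such structures, for all $D$.
\end{definition}

\subsection{Polite Theories}

Let $T$ be a theory and $S$ a set of its sorts. An \emph{arrangement} of a
finite set $V$ of variables is a conjunction that contains, for every $x,y\in V$
of the same sort, $x=y$ or $x\ne y$, according to some equivalence relation.

\begin{definition}[Smooth]
$T$ is \emph{smooth} w.r.t.\ $S$ if the following holds. Whenever a
$T$-interpretation $\Aa$ satisfies a quantifier-free $\phi$, and
$\kappa(\sigma)\ge|\sigma^\Aa|$ is a cardinal for each $\sigma\in S$, some
$T$-interpretation $\Ba$ satisfies $\phi$ and has $|\sigma^\Ba|=\kappa(\sigma)$
for each $\sigma\in S$.
\end{definition}

\begin{definition}[Strong Witness]
A function $\wtn$ from quantifier-free formulas to quantifier-free formulas is a
\emph{strong witness} for $T$ w.r.t.\ $S$ if, for every $\phi$:
\begin{description}
\item[(W1)] $\phi$ is $T$-equivalent to $\exists\overrightarrow{w}.\,\wtn(\phi)$,
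where $\overrightarrow{w}=\vars(\wtn(\phi))\setminus\vars(\phi)$;
\item[(W2)] if $\delta$ is an arrangement of any finite set of variables with
sorts in $S$, and $\wtn(\phi)\wedge\delta$ is $T$-satisfiable, then this formula
holds in a $T$-interpretation $\Ba$ with
$\sigma^\Ba=\vars_\sigma(\wtn(\phi)\wedge\delta)^\Ba$ for each $\sigma\in S$.
\end{description}
\end{definition}

\begin{definition}[Strongly Polite]
$T$ is \emph{strongly polite} w.r.t.\ $S$ if it is smooth w.r.t.\ $S$ and has a
computable strong witness w.r.t.\ $S$.
\end{definition}

For the rest of the paper, $\Sigma$ is a fixed, arbitrary datatypes signature.

\section{Embedding Finite Sets of Trees}
\label{sec:embed}

The following lemma moves finitely many trees to another set of elements,
keeping their top parts and keeping them distinct.

\begin{lemma}[Embedding]
\label{lem:embed}
Let $D$ and $E$ be $\Elem$-sorted sets and $X$ a finite set of trees over $D$.
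Let $Y$ consist of the children of members of $X$ that are not themselves in
$X$. Suppose that
\begin{enumerate}
\item[(a)] $X\cap D_\sigma\subseteq E_\sigma$ for every $\sigma\in\Elem$, and
\item[(b)] every member of $Y$ has an inductive sort.
\end{enumerate}
Then there is an injective, sort-preserving map $h$ from $X\cup Y$ to the trees
over $E$ such that
\begin{equation}
\label{eq:hom}
h(r(a_1\til a_n))=r(h(a_1)\til h(a_n))
\qquad\text{for every } r(a_1\til a_n)\in X.
\end{equation}
In particular, $h$ preserves the roots of the members of $X$, and fixes those of
element sort.
\end{lemma}

\begin{proof}
Fix an integer $N>|X\cup Y|^2$. For each $y\in Y$, take $N$ distinct trees over
$E$ of the sort of $y$, which exist by~(b), and let $h(y)$ be one of them,
chosen uniformly and independently. Define $h$ on $X$ by the
recursion~\eqref{eq:hom}, which stops at members of $Y$ and at trees without
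children. By~(a), its values are trees over $E$ of the right sorts. We claim
that
\[
\Pr[h(a)=h(b)]\le 1/N\qquad\text{for all distinct } a,b\in X\cup Y,
\]
and argue by induction on the total size of $a$ and $b$.
\begin{itemize}
\item Suppose that one of them, say $a$, is in $Y$. If the recursion for $h(b)$
reaches $a$, then $h(a)$ is always a proper subtree of $h(b)$, so the two
differ. Otherwise $h(b)$ is determined by the other choices, and once these are
fixed, at most one of the $N$ candidates for $h(a)$ equals $h(b)$.
\item Suppose that both are in $X$. If their roots differ, so do the roots of
$h(a)$ and $h(b)$. Otherwise $a=c(a_1\til a_n)$ and $b=c(b_1\til b_n)$, with
$a_i\ne b_i$ for some $i$. By~\eqref{eq:hom}, $h(a)=h(b)$ implies
$h(a_i)=h(b_i)$, which has probability at most $1/N$ by induction.
\end{itemize}
There are fewer than $N$ pairs $a,b$, so $h$ is injective with positive
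probability.\qed
\end{proof}

\begin{example}
\label{ex:embed}
For lists of numbers, let $X=\{1,[1,2],[1,3]\}$ and let $1$ be the only member
of $E$. Then $Y=\{[2],[3]\}$. The choice $[2]\mapsto[\,]$, $[3]\mapsto[1,1]$
gives $[1,2]\mapsto[1]$ and $[1,3]\mapsto[1,1,1]$, and is injective. Two lists
that differed in an element now differ in length.
\end{example}

\section{Strong Politeness of the Theory of Datatypes}
\label{sec:polite}

The witness is designed so that conditions (a) and (b) hold for the values of
its terms. It applies selectors for as long as the resulting sort is not
inductive, and names every element that it meets.

\begin{definition}[A Witness for $\TS$]
\label{def:wtn}
For a quantifier-free $\Sigma$-formula $\phi$, let $\cl(\phi)$ be the least set
of terms that contains
\begin{enumerate}
\item every term that occurs in $\phi$, subterms included;
\item one fresh variable $z_\sigma$ for each $\sigma\in\Elem$;
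\item every well-sorted term $s(t)$ of non-inductive sort, where $s$ is a
selector and $t\in\cl(\phi)$.
\end{enumerate}
Using a further fresh variable $w_t$ for each $t\in\cl(\phi)$ of element sort,
put
\[
\wtn(\phi)\;=\;\phi\;\wedge
\bigwedge_{t\in\cl(\phi)\text{ of element sort}} w_t=t .
\]
\end{definition}

\begin{example}
If $x$ and $y$ are lists of elements, with head selector $\mathit{car}$, then
$\wtn(x\ne y)$ is
$x\ne y\wedge w_1=\mathit{car}(x)\wedge w_2=\mathit{car}(y)\wedge w_3=z$.
For $x=[1,2]$, $y=[1,3]$ and $z=1$, the values of $\cl(x\ne y)$ form the set $X$
of Example~\ref{ex:embed}. If $x$ and $y$ are lists of pairs, the witness names
the two components of $\mathit{car}(x)$ and of $\mathit{car}(y)$ instead of the
heads themselves.
\end{example}

\begin{lemma}
\label{lem:wtn}
The set $\cl(\phi)$ is finite, and $\wtn$ is computable and satisfies~{\rm(W1)}.
\end{lemma}

\begin{proof}
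For a non-inductive sort $\sigma$, let $m(\sigma)$ be the largest size of a tree
in $T_\sigma(\canon)$. If $s_{c,i}:\sigma\to\tau$ is a selector between
non-inductive sorts, then $m(\tau)<m(\sigma)$: any tree of sort $\tau$ is the
$i$-th child of a tree with root $c$, since well-foundedness supplies the other
children. So rule~3 can be applied at most $\max_\sigma m(\sigma)$ times in a
row, and $\cl(\phi)$ is finite. It is computable because $\Sigma$, and with it
the set of inductive sorts, is fixed and finite.

For (W1), $\wtn(\phi)$ implies $\phi$. Conversely, an interpretation that
satisfies $\phi$ satisfies $\wtn(\phi)$ once each $z_\sigma$ is given any value
and each $w_t$ is given the value of $t$.\qed
\end{proof}

\begin{lemma}[Change of Elements]
\label{lem:change}
Let $\Aa$ be a $\TS$-interpretation that satisfies $\Gamma=\wtn(\phi)$, and $E$
an $\Elem$-sorted set with $\vars_\sigma(\Gamma)^\Aa\subseteq E_\sigma$ for
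every $\sigma\in\Elem$. Then $\Gamma$ holds in a $\TS$-interpretation $\Ba$ that
is generated by $E$ and agrees with $\Aa$ on the variables of $\Gamma$ of
element sort.
\end{lemma}

\begin{proof}
Let $X=\cl(\phi)^\Aa$. As $\cl(\phi)$ is closed under subterms and
$w_t^\Aa=t^\Aa$, every term that occurs in $\Gamma$ has its value in $X$.

\smallskip\noindent
{\bf Step 1 -- Embedding $X$:}
A member $t^\Aa$ of $X$ of element sort equals $w_t^\Aa$, and so (a) holds. If
$t\in\cl(\phi)$ and $t^\Aa=c(a_1\til a_n)$, then $a_i=s_{c,i}(t)^\Aa$. By
rule~3, $a_i$ is in $X$ unless its sort is inductive, and so (b) holds. Let $h$
be the map given by Lemma~\ref{lem:embed}.

\smallskip\noindent
{\bf Step 2 -- Defining $\Ba$:}
The set $E$ determines the domains, constructors and testers. Put
$x^\Ba=h(x^\Aa)$ for $x\in\vars(\Gamma)$; this is $x^\Aa$ when $x$ has an
element sort. For each selector $s$, put
\begin{equation}
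\label{eq:sel}
s^\Ba(h(a))=h(s^\Aa(a))\qquad\text{whenever } a\in X\text{ and }s^\Aa(a)\in X.
\end{equation}
This is unambiguous because $h$ is injective. It also conforms to $\TS$. Indeed,
if $s=s_{c,i}$ and $h(a)$ has root $c$, then $a$ is of the form
$c(a_1\til a_n)$, and $h(s^\Aa(a))=h(a_i)$ is the $i$-th child of $h(a)$
by~\eqref{eq:hom}. On all remaining trees, let $s_{c,i}^\Ba$ return the $i$-th
child if the root is $c$, and any tree of the right sort otherwise.

\smallskip\noindent
{\bf Step 3 -- Evaluating $\Gamma$:}
By induction, $t^\Ba=h(t^\Aa)$ for every term $t$ that occurs in $\Gamma$:
use~\eqref{eq:hom} when $t$ starts with a constructor, and~\eqref{eq:sel} when
it starts with a selector. Since $h$ is injective, every equality in $\Gamma$
has the same truth value in $\Aa$ and in $\Ba$. Since $h$ preserves roots on
$X$, so does every tester atom. Hence $\Ba\models\Gamma$.\qed
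\end{proof}

It remains to choose $E$.

\begin{theorem}[Sheng et al.~\cite{SZRLFB20}]
\label{thm:main}
For every datatypes signature $\Sigma$, the theory $\TS$ is strongly polite
w.r.t.\ $\Elem$.
\end{theorem}

\begin{proof}
For smoothness, let $\Aa$ be a $\TS$-interpretation that satisfies $\phi$, and
let $\kappa(\sigma)\ge|\sigma^\Aa|$ for each $\sigma\in\Elem$. By (W1), we may
choose the values of the fresh variables so that $\Aa\models\wtn(\phi)$. Add new
elements to each $\sigma^\Aa$ to obtain a set $E_\sigma$ of cardinality
$\kappa(\sigma)$. Lemma~\ref{lem:change} gives a $\TS$-interpretation with these
element domains that satisfies $\wtn(\phi)$, and therefore $\phi$.

By Lemma~\ref{lem:wtn}, only (W2) is left. Let $\Aa$ be a $\TS$-interpretation
that satisfies $\psi=\wtn(\phi)\wedge\delta$. Put
$E_\sigma=\vars_\sigma(\psi)^\Aa$, which is non-empty as it contains
$z_\sigma^\Aa$. Take $\Ba$ from Lemma~\ref{lem:change}, and put $v^\Ba=v^\Aa$
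for the variables $v$ of $\delta$ that do not occur in $\wtn(\phi)$; these
values lie in $E$. Now $\Ba$ agrees with $\Aa$ on all variables of $\psi$ of
element sort. Hence $\Ba$ satisfies $\delta$ as well as $\wtn(\phi)$, and
$\sigma^\Ba=E_\sigma=\vars_\sigma(\psi)^\Ba$ for each $\sigma\in\Elem$.\qed
\end{proof}

\begin{remark}
For fixed $\Sigma$, the proof of Lemma~\ref{lem:wtn} shows that $\wtn$ adds
$O(|\phi|)$ equations to $\phi$, and it adds nothing else. A disjunctive normal
form, in contrast, can be exponentially larger than $\phi$. The constant counts
chains of selectors, and can be exponential in the size of $\Sigma$.
\end{remark}

\begin{remark}
The proof uses three facts about selectors. Each selector extracts an argument
of at least one constructor (Lemma~\ref{lem:wtn}). Each argument of a
constructor is extracted by some selector (Step~1). On trees with a given root,
a selector either returns the child at a fixed position or is unconstrained
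(Step~2). These facts also hold for \emph{shared selectors}~\cite{RVBTB18},
which return the $k$-th child of a given sort when there is one, if the
signature has exactly those that apply to some constructor. So
Theorem~\ref{thm:main} holds for that variant too, a case that~\cite{SZRLFB20}
lists as future work.
\end{remark}

\section{Conclusion}
\label{sec:conc}

Strong politeness of datatypes comes down to one fact: once the elements that
selectors reach through non-inductive sorts have names, all other elements of a
model can be discarded or added freely. The finiteness of trees was used in the
recursion and the induction of Lemma~\ref{lem:embed}, and in the fact that a
tree differs from its proper subtrees. It would be interesting to know what
should replace that lemma for co-datatypes, whose politeness is also raised
in~\cite{SZRLFB20}.

\end{document}
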